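\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Boundary representations: a short proof]{A Short Proof of Irreducibility and Rigidity for Boundary Representations of Locally Compact Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\partial G}

\begin{document}

\begin{abstract}
Glasner proved that the Patterson--Sullivan representations of a second countable, unimodular, non-elementary locally compact hyperbolic group are irreducible, and that they determine the underlying metric up to rough similarity. We give a short proof of both theorems. The Lebesgue differentiation theorem and one integral over the group show that every intertwining operator commutes with multiplication by indicator functions, and both results follow from this. The proof needs no averaging operators, growth estimates, geodesic flow or double ergodicity.
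\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Boundary representations}

A compactly generated locally compact group $G$ is \emph{hyperbolic} if its word metrics, taken with respect to compact generating sets, are Gromov hyperbolic. It is \emph{non-elementary} if its Gromov boundary $\bG$ is infinite. Non-abelian free groups of finite rank, $SL_2(\R)$ and $SL_2(\mathbb{Q}_p)$ are examples.

Let $\mathcal{D}(G)$ be the set of Borel, left invariant, Gromov hyperbolic metrics on $G$ which are quasi-isometric, via the identity map, to a word metric. Fix $d\in\mathcal{D}(G)$ and a left Haar measure $\lambda$. Write $|g|=d(1,g)$, let $(\cdot,\cdot)$ be the Gromov product based at $1$, and let
$$h=\inf\Big\{s : \int_G e^{-s|g|}\,d\lambda(g)<\infty\Big\}$$
be the critical exponent. A \emph{Patterson--Sullivan measure} for $d$ is a quasi-invariant Borel probability measure $\mu$ on $\bG$ such that, for some $C\geq1$, every $g\in G$ and almost every $\xi$,
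\begin{equation}\label{qc}
C^{-1}e^{h(2(g,\xi)-|g|)}\leq\frac{dg_*\mu}{d\mu}(\xi)\leq Ce^{h(2(g,\xi)-|g|)}.
\end{equation}
Such measures come from Patterson's construction; see \cite{Co93,BuM96} and \cite[Section~3]{Gl23}. Our proofs apply to any measure satisfying \eqref{qc} and make no use of how it was obtained.

Every quasi-invariant Borel probability measure $\nu$ on $\bG$ gives a unitary representation on $L^2(\nu)$, its \emph{Koopman representation}
$$[\pi_\nu(g)f](\xi)=\Big(\frac{dg_*\nu}{d\nu}(\xi)\Big)^{1/2}f(g^{-1}\xi).$$
We call $\pi_\mu$ the \emph{boundary representation} of $d$. The purpose of this paper is to give a simple proof of the two main theorems of \cite{Gl23}.

\begin{theorem}\label{irreducible}
Suppose that the locally compact hyperbolic group $G$ is second countable, unimodular and non-elementary. Then the boundary representation of every $d\in\mathcal{D}(G)$ is irreducible.
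\end{theorem}

\begin{theorem}\label{rigid}
For $G$ as in Theorem~\ref{irreducible}, two metrics $d_1,d_2\in\mathcal{D}(G)$ have unitarily equivalent boundary representations if and only if they are roughly similar, meaning that $d_2-Ld_1$ is bounded for some $L>0$.
\end{theorem}

Results of this kind were first proved by Bader and Muchnik \cite{BaM11}, for fundamental groups of compact negatively curved manifolds. Garncarek \cite{Ga14} treated all discrete hyperbolic groups. Glasner \cite{Gl23} reached the generality above and, following Caprace, Kalantar and Monod \cite{CKM23}, applied it to hyperbolic groups of type~I.

In \cite{Ga14,Gl23}, irreducibility is proved by building weighted averages of the operators $\pi_\mu(g)$ over annuli, bounding their norms, and showing that they converge to prescribed kernel operators. The classification then uses ergodicity of $G$ on $\bG\times\bG$, which in \cite{Gl23} requires a measurable geodesic flow and a Hopf argument. These steps have their own interest, but we bypass all of them.

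\subsection{Intertwining operators}

Both theorems will be deduced from the following one.

\begin{theorem}\label{local}
Let $G$ be as in Theorem~\ref{irreducible}, let $\mu$ be a Patterson--Sullivan measure for $d\in\mathcal{D}(G)$, and let $\nu$ be any quasi-invariant Borel probability measure on $\bG$. If a bounded operator $T:L^2(\nu)\to L^2(\mu)$ intertwines $\pi_\nu$ and $\pi_\mu$, then
$$T(\one_Ef)=\one_E\,Tf$$
for every Borel set $E\subseteq\bG$ and every $f\in L^2(\nu)$.
\end{theorem}

The idea is to estimate one matrix coefficient in two ways. Suppose that $w$ is supported on a closed set $V$, and let $g$ approach a typical point $\xi\notin V$. By Lebesgue differentiation, $\langle Tw,\pi_\mu(g)\one\rangle$ has size $|Tw(\xi)|\cdot|g|e^{-h|g|/2}$. The same coefficient equals $\langle w,\pi_\nu(g)T^*\one\rangle$, and the Cauchy--Schwarz inequality shows that this is, on average, at most of size $e^{-h|g|/2}$. The extra factor $|g|$ forces $Tw(\xi)=0$.

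Several ingredients have a history. Theorem~\ref{local} is a statement of the type that Kuhn and Steger \cite{KS01} call \emph{monotony}. The idea of obtaining such statements from the growth of matrix coefficients comes from their work on free groups; see also \cite{HKS19}. Boyer and Garncarek \cite{BG19} proved monotony for boundary representations of free groups by means of asymptotic Schur orthogonality, which rests on equidistribution and property RD. The first limit in Lemma~\ref{fatou} is the Fatou theorem for the square root of the Poisson kernel, due to Sj\"ogren \cite{Sj84} in the disc and to Boyer \cite{Bo15} for discrete groups acting on hyperbolic spaces. In Section~\ref{sec:rough} we magnify a density near a Lebesgue point, a device familiar from the measurable rigidity theory of Sullivan \cite{Su82} and Tukia \cite{Tu89}; see \cite{KZ25} for general results in that direction. Our contribution is to observe that the Fatou theorem, combined with the elementary Lemma~\ref{small}, already yields Theorem~\ref{local}.

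\subsection{The role of unimodularity}

Unimodularity is used once, for the substitution $g\mapsto g^{-1}$ in Lemma~\ref{small}. It cannot simply be dropped, as the affine group of the line shows \cite[Section~1.4]{Gl23}. We do not address the question, raised there, of whether non-amenability would suffice.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} recalls standard hyperbolic geometry. Section~\ref{sec:PS} derives from \eqref{qc} everything we need about $\mu$. Theorems~\ref{local}, \ref{irreducible} and \ref{rigid} are proved in Sections~\ref{sec:local}, \ref{sec:irr} and \ref{sec:rough} respectively. Apart from the geometric facts in Section~\ref{sec:facts}, the only outside result we quote is the Lebesgue differentiation theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Throughout, $G$ is as in Theorem~\ref{irreducible} and $d\in\mathcal{D}(G)$. As in \cite{Ga14,Gl23}, $a\approx b$ means $|a-b|\leq C$, while $a\prec b$ means $a\leq Cb$, and $a\asymp b$ means $a\prec b\prec a$. The constant $C$ may depend on the group, the metrics and their Patterson--Sullivan measures. Dependence on a further parameter is shown by a subscript.

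\subsection{Locally compact hyperbolic groups}\label{sec:facts}

For $x,y\in G$ the Gromov product is $(x,y)=\frac12(|x|+|y|-d(x,y))$. It extends to $\bar G=G\cup\bG$ by taking lower limits along sequences, and the choice of sequences affects it by a bounded amount. A sequence $x_n$ converges to $\xi\in\bG$ exactly when $(x_n,\xi)\to\infty$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] A subset of $G$ is $d$-bounded if and only if it is relatively compact, since this is so for word metrics.
\item[(F2)] There is $c\geq1$ such that for each $\xi\in\bG$ some map $\gamma_\xi:[0,\infty)\to G$ satisfies $\gamma_\xi(0)=1$, $\gamma_\xi(t)\to\xi$ and $|d(\gamma_\xi(s),\gamma_\xi(t))-|s-t||\leq c$. See \cite[Appendix~A]{BHM11} and \cite[Proposition~5.2]{BS00}.
\item[(F3)] Neither $\bG$ nor convergence to its points depends on $d$. The space $\bG$ is compact, $G$ acts on it continuously, and every unbounded sequence in $G$ has a subsequence converging to a point of $\bG$. For small $\varepsilon>0$ the topology of $\bG$ is given by a \emph{visual metric} $d_\varepsilon(\xi,\zeta)\asymp e^{-\varepsilon(\xi,\zeta)}$. See \cite[Section~2]{CCMT15}, \cite[Chapter~III.H.3]{BH99} and \cite[Proposition~5.5]{BS00}.
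\item[(F4)] $0<h<\infty$. Indeed $G$ is compactly generated and contains a quasi-isometrically embedded free semigroup of rank two \cite[Section~3]{CCMT15}.
\end{enumerate}

We fix a Borel version of the Gromov product. Choose Borel maps $r_n:\bar G\to G$, equal to the identity on $G$, with $r_n(\xi)\to\xi$ for each $\xi\in\bG$. For instance, partition $\bG$ into finitely many Borel sets of diameter at most $1/n$ and send each to $\gamma_\eta(n)$, where $\eta$ is one of its points. Then set $(x,y)=\liminf_n(r_nx,r_ny)$. We have $0\leq(g,x)\leq|g|$ for $g\in G$, and there is $\delta\geq0$ with
\begin{equation}\label{hyp}
(x,z)\geq\min\{(x,y),(y,z)\}-\delta\qquad(x,y,z\in\bar G).
\end{equation}
The identity $(g,gx)+(g^{-1},x)=|g|$ for $g,x\in G$ is immediate from the definition. In the limit it gives
\begin{equation}\label{flip}
(g,g\eta)+(g^{-1},\eta)\approx|g|\qquad(g\in G,\ \eta\in\bG).
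\end{equation}

\subsection{Cones and shadows}

For $\sigma\geq0$, $\xi\in\bG$ and $g\in G$, define the \emph{cone} and the \emph{shadow}
$$\Gamma_\sigma(\xi)=\{g\in G:(g,\xi)\geq|g|-\sigma\},\qquad \Sigma_\sigma(g)=\{\xi\in\bG:g\in\Gamma_\sigma(\xi)\}.$$

\begin{lemma}\label{cones}
The following hold uniformly in $\xi\in\bG$.
\begin{enumerate}
\item $(g,\zeta)\approx_\sigma\min\{|g|,(\xi,\zeta)\}$ for $g\in\Gamma_\sigma(\xi)$ and $\zeta\in\bG$.
\item $\int_{\Gamma_\sigma(\xi)}(1+|g|)^{-2}\,d\lambda(g)\prec_\sigma1$.
\item For large $\sigma$, the cone $\Gamma_\sigma(\xi)$ contains the ray $\gamma_\xi$ and has infinite Haar measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{hyp}, $(g,\zeta)\geq\min\{|g|,(\xi,\zeta)\}-\sigma-\delta$. Conversely $(g,\zeta)\leq|g|\leq(g,\xi)+\sigma$, so \eqref{hyp} also gives $(\xi,\zeta)\geq(g,\zeta)-\sigma-\delta$.

(2) If $g,g'\in\Gamma_\sigma(\xi)$ have lengths in $[n,n+1)$, then $(g,g')\geq n-\sigma-\delta$, and so $d(g,g')\leq2+2\sigma+2\delta$. By (F1) and left invariance, these elements form a set of Haar measure $\prec_\sigma1$. Now sum over $n$.

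(3) Fix a compact identity neighborhood $K$. By (F1) and (F2), $(g,\xi)\approx t\approx|g|$ for $g\in\gamma_\xi(t)K$. So for large $\sigma$ the cone contains all the translates $\gamma_\xi(t)K$, and infinitely many of them are pairwise disjoint.
\end{proof}

We fix one $\sigma$ as in (3), and write $\Gamma(\xi)$ and $\Sigma(g)$ for the corresponding cones and shadows.

\section{Patterson--Sullivan Measures}\label{sec:PS}

Let $\mu$ be a Patterson--Sullivan measure for $d$. Put $\pi=\pi_\mu$ and
$$P_g=\pi(g)\one=\Big(\frac{dg_*\mu}{d\mu}\Big)^{1/2},\qquad\theta(g)=(1+|g|)e^{-h|g|/2}.$$
For integers $j\geq0$ and Borel functions $u\geq0$, put
$$B_j(\xi)=\{\zeta\in\bG:(\xi,\zeta)\geq j\},\qquad A_ju(\xi)=e^{hj}\int_{B_j(\xi)}u\,d\mu.$$
The whole section follows from one computation.

\begin{lemma}\label{kernel}
Let $g\in\Gamma(\xi)$ and let $n\geq0$ be an integer with $||g|-n|\leq c$. For all $u\geq0$,
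\begin{align}
\int uP_g\,d\mu&\asymp e^{-hn/2}\sum_{j=0}^nA_ju(\xi),\label{first}\\
\int uP_g^2\,d\mu&\asymp\sum_{j=0}^ne^{-h(n-j)}A_ju(\xi).\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $p\in\{1,2\}$. By \eqref{qc} and Lemma~\ref{cones}(1), for almost every $\zeta$,
$$P_g(\zeta)^p\asymp e^{-phn/2}\,e^{ph\min\{n,(\xi,\zeta)\}}\asymp e^{-phn/2}\sum_{j=0}^ne^{phj}\one_{B_j(\xi)}(\zeta).$$
The last step holds because $h>0$, so that the geometric sum is comparable to its largest term. Multiply by $u$ and integrate.
\end{proof}

\begin{lemma}\label{regular}
We have $\mu(B_j(\xi))\asymp e^{-hj}$. In particular $\mu$ has no atoms, and $\int P_g\,d\mu\asymp\theta(g)$ for $g\in\Gamma(\xi)$.
\end{lemma}

\begin{proof}
Take $u=\one$ and $g=\gamma_\xi(n)$ in \eqref{second}. Since $\int P_g^2\,d\mu=1$,
$$\sum_{j=0}^ne^{h(2j-n)}\mu(B_j(\xi))\asymp1.$$
The term $j=n$ gives the upper bound. By that bound, the terms with $j<n-k$ add up to $\prec e^{-hk}$. So we can fix $k$, independently of $n$ and $\xi$, such that for $n\geq k$ the last $k+1$ terms add up to $\asymp1$. Each of them is at most $e^{hn}\mu(B_{n-k}(\xi))$, which gives the lower bound. Finally $\xi\in B_j(\xi)$ for all $j$, so there are no atoms, and the last assertion is \eqref{first} with $u=\one$.
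\end{proof}

Each $B_j(\xi)$ lies between two $d_\varepsilon$-balls about $\xi$ of radii $\asymp e^{-\varepsilon j}$. Hence balls of radius $r\leq1$ have measure $\asymp r^{h/\varepsilon}$, and $\mu$ is doubling. The Lebesgue differentiation theorem for doubling measures \cite[Chapters~1--2]{He01} says that, for $u\in L^1(\mu)$ and almost every $\xi$, the mean of $|u-u(\xi)|$ over the ball of radius $r$ about $\xi$ tends to $0$ with $r$. We call such $\xi$ a \emph{Lebesgue point} of $u$.

\begin{lemma}\label{fatou}
Let $\xi$ be a Lebesgue point of $u\in L^1(\mu)$. As $|g|\to\infty$ with $g\in\Gamma(\xi)$,
$$\frac1{\theta(g)}\int|u-u(\xi)|\,P_g\,d\mu\to0\qquad\text{and}\qquad\int|u(g\zeta)-u(\xi)|\,d\mu(\zeta)\to0.$$
\end{lemma}

\begin{proof}
The numbers $b_j=A_j(|u-u(\xi)|)(\xi)$ tend to $0$. Let $n=\lfloor|g|\rfloor$. By \eqref{first}, the first expression is $\asymp\frac1{n+1}\sum_{j\leq n}b_j$. The second equals $\int|u-u(\xi)|P_g^2\,d\mu$, which by \eqref{second} is $\asymp\sum_{j\leq n}e^{-h(n-j)}b_j$. Both tend to $0$.
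\end{proof}

\begin{corollary}\label{ergodic}
If $u\in L^1(\mu)$ satisfies $u\circ g=u$ almost everywhere for each $g\in G$, then $u$ is essentially constant. Any two Patterson--Sullivan measures for $d$ are equivalent.
\end{corollary}

\begin{proof}
The second limit in Lemma~\ref{fatou} gives $\int|u-u(\xi)|\,d\mu=0$. If $\mu$ and $\mu'$ satisfy \eqref{qc}, so does $\bar\mu=\frac12(\mu+\mu')$. As $\mu$ is quasi-invariant, the set $\{d\mu/d\bar\mu>0\}$ is invariant modulo $\bar\mu$-null sets. It is therefore conull, by the first assertion applied to $\bar\mu$. So $\mu$ is equivalent to $\bar\mu$, and likewise so is $\mu'$.
\end{proof}

\section{Intertwining Operators}\label{sec:local}

The next lemma is the heart of the proof. Note that nothing is assumed about how $G$ acts on the measure $m$.

\begin{lemma}\label{small}
Let $m$ be a finite Borel measure on $\bG$ and let $V\subseteq\bG$ be closed. For $\mu$-almost every $\xi\notin V$ there are $g_n\in\Gamma(\xi)$ with $|g_n|\to\infty$ and
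$$\frac{m(g_n^{-1}V)}{\theta(g_n)^2}\to0.$$
\end{lemma}

\begin{proof}
By \eqref{qc} we have $P_g^2\asymp e^{h|g|}$ on $\Sigma(g)$. Hence $\mu(\Sigma(g))\prec e^{-h|g|}$, that is, $\mu(\Sigma(g))/\theta(g)^2\prec(1+|g|)^{-2}$. Let $\tau\in\N$. We apply in turn Tonelli's theorem with this bound, unimodularity, Tonelli's theorem again, and Lemma~\ref{cones}(2):
\begin{align*}
\int_{\bG}\int_{\Gamma(\xi)}\frac{m(\Sigma_\tau(g^{-1}))}{\theta(g)^2}\,d\lambda(g)\,d\mu(\xi)
&\prec\int_G\frac{m(\Sigma_\tau(g^{-1}))}{(1+|g|)^2}\,d\lambda(g)\\
&=\int_G\frac{m(\Sigma_\tau(g))}{(1+|g|)^2}\,d\lambda(g)\\
&=\int_{\bG}\int_{\Gamma_\tau(\eta)}\frac{d\lambda(g)}{(1+|g|)^2}\,dm(\eta)<\infty.
\end{align*}
So for $\mu$-almost every $\xi$, the inner integral on the left is finite for all $\tau\in\N$. Fix such a point $\xi\notin V$.

As $V$ is closed, $(\xi,\cdot)$ is bounded on $V$. By Lemma~\ref{cones}(1), $(g,\zeta)$ is then bounded for $g\in\Gamma(\xi)$ and $\zeta\in V$. Taking $\zeta=g\eta$ in \eqref{flip}, we find $\tau\in\N$ such that
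$$g^{-1}V\subseteq\Sigma_\tau(g^{-1})\qquad\text{for all }g\in\Gamma(\xi).$$
The function $m(\Sigma_\tau(g^{-1}))/\theta(g)^2$ is integrable on $\Gamma(\xi)\cap\{|g|\geq n\}$, and this set has infinite Haar measure by Lemma~\ref{cones}(3) and (F1). So the function is less than $1/n$ at some point $g_n$ of the set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
First let $w\in L^2(\nu)$ vanish outside a closed set $V$. We show that $v=Tw$ also vanishes almost everywhere outside $V$. Put $\phi=T^*\one$ and $dm=|\phi|^2d\nu$. The representations are unitary, so $T^*$ intertwines them too. Thus
$$\int vP_g\,d\mu=\langle Tw,\pi(g)\one\rangle=\langle w,\pi_\nu(g)\phi\rangle,$$
and by the Cauchy--Schwarz inequality
$$\Big|\int vP_g\,d\mu\Big|^2\leq\|w\|_2^2\int_V|\pi_\nu(g)\phi|^2\,d\nu=\|w\|_2^2\;m(g^{-1}V).$$
Almost every $\xi\notin V$ is a Lebesgue point of $v$ and admits a sequence $g_n$ as in Lemma~\ref{small}. For such $\xi$, Lemmas~\ref{regular} and \ref{fatou} give
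$$|v(\xi)|\prec\frac{|v(\xi)|}{\theta(g_n)}\int P_{g_n}\,d\mu\leq\|w\|_2\frac{m(g_n^{-1}V)^{1/2}}{\theta(g_n)}+\frac1{\theta(g_n)}\int|v-v(\xi)|\,P_{g_n}\,d\mu\longrightarrow0.$$
Hence $v(\xi)=0$.

Now let $E$ be Borel and $f\in L^2(\nu)$. By inner regularity, $\one_Ef$ is an $L^2$-limit of functions $\one_Vf$ with $V\subseteq E$ closed. So $T(\one_Ef)$ vanishes outside $E$. Likewise $T(\one_{E^c}f)$ vanishes on $E$. The sum of these two functions is $Tf$, so $T(\one_Ef)=\one_E\,Tf$.
\end{proof}

\section{Irreducibility of Boundary Representations}\label{sec:irr}

\begin{proof}[Proof of Theorem~\ref{irreducible}]
Let $T$ be the orthogonal projection onto a closed invariant subspace of $L^2(\mu)$, and put $u=T\one$. By Theorem~\ref{local} with $\nu=\mu$, we have $Tf=uf$ for simple functions $f$, and hence for all $f\in L^\infty(\mu)$. In particular
$$uP_g=T\pi(g)\one=\pi(g)u=(u\circ g^{-1})P_g\qquad(g\in G).$$
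Thus $u$ is invariant, and by Corollary~\ref{ergodic} it is constant. So $T$ is scalar, and the subspace is $0$ or $L^2(\mu)$.
\end{proof}

\section{Rough Equivalence of Metrics}\label{sec:rough}

We first recover a known fact (compare \cite[Theorem~7.3]{CCMT15}).

\begin{lemma}\label{nofixed}
No point of $\bG$ is fixed by $G$.
\end{lemma}

\begin{proof}
If $\eta$ is fixed, let $m$ be the Dirac mass at $\eta$ and $V=\{\eta\}$. Then $m(g^{-1}V)=1$ for all $g$, while $\theta$ is bounded. Since $\mu(V)=0$, this contradicts Lemma~\ref{small}.
\end{proof}

Now let $d_1,d_2\in\mathcal{D}(G)$, and mark the objects attached to $d_i$ with the index $i$. Put
$$\psi(g)=h_1|g|_1-h_2|g|_2,\qquad\kappa(x,\zeta)=2h_2(x,\zeta)_2-2h_1(x,\zeta)_1\qquad(x\neq\zeta).$$
Suppose that $\mu_1$ and $\mu_2$ are equivalent, say $d\mu_2=e^u\,d\mu_1$ with $u$ real valued. The chain rule gives $e^{u(g\zeta)-u(\zeta)}=P_{2,g^{-1}}(\zeta)^2/P_{1,g^{-1}}(\zeta)^2$. So by \eqref{qc}, for every $g$ and almost every $\zeta$,
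\begin{equation}\label{cocycle}
u(g\zeta)-u(\zeta)\approx\psi(g)+\kappa(g^{-1},\zeta).
\end{equation}

\begin{lemma}\label{bounded}
If $\mu_1$ and $\mu_2$ are equivalent, then $u$ is essentially bounded.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fatou} to $d_1$, the function $e^u\in L^1(\mu_1)$ and one of its Lebesgue points $\xi$. We obtain $g_n$ with $|g_n|_1\to\infty$ and $e^{u\circ g_n}\to e^{u(\xi)}$ in $L^1(\mu_1)$. After passing to a subsequence, $u(g_n\zeta)\to u(\xi)$ for almost every $\zeta$, and $g_n^{-1}$ converges to some $\eta\in\bG$. If $\zeta\neq\eta$, then \eqref{hyp} gives $(g_n^{-1},\zeta)_i\approx(\eta,\zeta)_i$ for large $n$. So \eqref{cocycle} shows that for almost every $\zeta$, and all $n$ beyond a threshold depending on $\zeta$,
$$u(\zeta)+\kappa(\eta,\zeta)\approx u(\xi)-\psi(g_n),$$
with a constant independent of $\zeta$ and $n$. The right side does not involve $\zeta$. Comparing two points at a common large $n$, we see that $u+\kappa(\eta,\cdot)$ is essentially bounded. Hence $u$ is essentially bounded outside any neighborhood of $\eta$.

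By Lemma~\ref{nofixed} there are $s\in G$ and a neighborhood $W$ of $\eta$ with $sW\cap W=\emptyset$. Then $u$ is essentially bounded outside $W$, and in particular on $sW$. For the fixed element $s$, the right side of \eqref{cocycle} is bounded. So $u$ is essentially bounded on $W$ as well.
\end{proof}

The following statement contains Theorem~\ref{rigid}.

\begin{theorem}
For $d_1,d_2\in\mathcal{D}(G)$, these conditions are equivalent:
\begin{enumerate}
\item $d_1$ and $d_2$ are roughly similar;
\item $\mu_1$ and $\mu_2$ are equivalent;
\item $\pi_1$ and $\pi_2$ are unitarily equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. If $d_2\approx Ld_1$, then $h_2=h_1/L$. So $h_2|g|_2\approx h_1|g|_1$ and $h_2(g,\xi)_2\approx h_1(g,\xi)_1$. Thus $\mu_2$ satisfies \eqref{qc} for $d_1$, and Corollary~\ref{ergodic} applies.

$(2)\Rightarrow(3)$. Multiplication by $(d\mu_2/d\mu_1)^{1/2}$ is a unitary intertwiner from $L^2(\mu_2)$ to $L^2(\mu_1)$.

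$(3)\Rightarrow(2)$. Let $T:L^2(\mu_2)\to L^2(\mu_1)$ be a unitary intertwiner. If $\mu_1(E)=0$, then $T\one_E=\one_E\,T\one=0$ by Theorem~\ref{local}, so $\mu_2(E)=0$. The converse follows by symmetry.

$(2)\Rightarrow(1)$. By Lemma~\ref{bounded} and \eqref{cocycle}, $\psi(g)\approx-\kappa(g^{-1},\zeta)$ for every $g$ and almost every $\zeta$. Let $\delta$ satisfy \eqref{hyp} for both metrics, and for $k\in\N$ put
$$E_i=\{\zeta\in\bG:(g^{-1},\zeta)_i\geq k+\delta\}.$$
By \eqref{hyp}, any two points of $E_i$ have $d_i$-Gromov product at least $k$. So Lemmas~\ref{regular} and \ref{bounded} give $\mu_1(E_i)\asymp\mu_i(E_i)\prec e^{-h_ik}$. Fix $k$, independently of $g$, such that $\mu_1(E_1\cup E_2)<1$. Outside $E_1\cup E_2$ we have $|\kappa(g^{-1},\zeta)|\leq2(h_1+h_2)(k+\delta)$. Hence $\psi$ is bounded, and by left invariance so is $h_1d_1-h_2d_2$.
\end{proof}

\end{document}
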